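\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PSS}{\operatorname{PSS}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{The max inequality for spectral invariants of Hamiltonians supported in disjoint balls.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectral invariant of a sum of Hamiltonians supported in disjoint symplectic balls is at most the largest spectral invariant of a summand. Nothing is assumed about the signs or sizes of the Hamiltonians, or about the distances between the balls. We work on closed semipositive manifolds. If the manifold is monotone, the balls are arbitrary. In general, and in particular on irrational manifolds, it suffices that the largest ball is not heavy. We also show that balls cannot be replaced by convex domains.
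\end{abstract}

\tableofcontents

\section{Introduction and results.}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. We write $c(H)$ for the spectral invariant of a Hamiltonian $H:M\times S^1\to\R$ with respect to the fundamental class \cite{Oh,Sch}. If $H_1,\dots,H_N$ have disjoint supports, then $c(\sum H_i)\le\sum c(H_i)$. This paper concerns the stronger \emph{max inequality}
\begin{equation}\label{eq:max}
c(H_1+\cdots+H_N)\le\max\{c(H_1),\dots,c(H_N)\}.
\end{equation}
Bounds that do not grow with $N$ first appeared in works of Polterovich \cite{Pol}, Seyfaddini \cite{Sey} and Ishikawa \cite{Ish} on the Poisson bracket invariant. Humili\`ere, Le Roux and Seyfaddini \cite{HLS} obtained equality in \eqref{eq:max} for incompressible Liouville domains in aspherical manifolds, see also \cite{GT}, and found that equality fails on the sphere.

Tanny \cite{Tan} proved \eqref{eq:max} on rational and monotone manifolds, for domains with incompressible contact type boundaries that satisfy further conditions. These conditions are restrictive even for balls. On a positively monotone manifold with $\omega=\kappa c_1$ on $\pi_2(M)$ and $n>1$, the capacities of the balls must be at most $\kappa$. On the sphere of area $1$, disks with area in $(1/3,1/2)$ are excluded. On rational manifolds the numbers $c(H_i)$ must be small, and the balls must either have disjoint extensions or have capacities that divide the rationality constant.

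Subsequent works treat non-negative Hamiltonians, or prove weaker bounds. Buhovsky and Tanny \cite{BT} proved \eqref{eq:max} on semipositive manifolds for non-negative Hamiltonians whose supports have large disjoint collars. Sun \cite[Lemma 3.4]{Sun} proved a max formula for non-negative functions on $\CP^n$, using Varolgunes's Mayer--Vietoris argument \cite{Var}. Alizadeh and Deshmukh \cite[Corollary 1.4]{AD} bounded $c(\sum H_i)$ by the largest displacement energy of a support. Here we prove \eqref{eq:max} itself, for arbitrary Hamiltonians in balls.

As in \cite{BT}, we assume throughout that $M$ is semipositive, see Remark~\ref{rem:foundations}. This covers all manifolds of dimension at most $6$, as well as positively monotone and Calabi--Yau manifolds.

\subsection{The max inequality for balls.}

A \emph{ball of capacity $r$} is the image of a symplectic embedding of $\{q\in\C^n:\pi|q|^2<r\}$ into $M$. Let $P$ be the Poincar\'e dual of a point, and let $P^k$ be its $k$-th quantum power. We denote by $\nu(\alpha)$ the lowest exponent of the Novikov variable $T$ in a quantum cohomology class $\alpha$, where a sphere of area $A$ is weighted by $T^A$, and we set $\nu(0)=\infty$.

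\begin{defin}
We set $\displaystyle\Theta(M):=\sup_{k\ge1}\nu(P^k)/k\in(0,\infty]$.
\end{defin}

For example, $\Theta(\CP^n)=n/(n+1)$ when lines have area $1$. We call $M$ \emph{monotone} if $\omega=\kappa c_1$ on $\pi_2(M)$ for some $\kappa\in\R$.

\begin{thm}\label{thm:main}
Let $B_1,\dots,B_N\subset M$ be pairwise disjoint balls of capacities $r_1\ge\dots\ge r_N$. Assume that $M$ is monotone, or that $r_1\le\Theta(M)$. Then, for all Hamiltonians $H_i$ supported in $B_i$,
\[
c(H_1+\cdots+H_N)\le\max\{c(H_1),\dots,c(H_N)\}.
\]
\end{thm}

In particular, \eqref{eq:max} holds for all collections of disjoint disks in $S^2$, which settles the range left open in \cite[Claim 1.8]{Tan}. It also holds for all collections of disjoint balls in $\CP^n$. On non-monotone manifolds the hypothesis concerns one ball only, and it is often automatic.

\begin{cor}\label{cor:cases}
Let $B_i$ and $H_i$ be as above, with $N\ge2$ and with no assumption on $r_1$ or on monotonicity. Then \eqref{eq:max} holds in each of the following cases:
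\begin{itemize}
\item $B_1$ is displaceable or, more generally, contains no heavy compact set;
\item $r_1=r_2$;
\item $P$ is nilpotent, for instance when $c_1$ vanishes on $\pi_2(M)$.
\end{itemize}
In all cases, $c(H_1+\cdots+H_N)\le c(H_1)+\max_{i\ge2}c(H_i)$.
\end{cor}

Thus the only case that we leave open is that of a non-monotone manifold with one ball of capacity greater than $\Theta(M)$. We do not know whether \eqref{eq:max} holds there.

\subsection{Spectral killers.}

Following Seyfaddini \cite{Sey} and Tanny \cite{Tan}, we deduce the max inequality from the existence of \emph{spectral killers}, that is, functions whose addition to $H$ brings the spectral invariant down to zero.

\begin{thm}\label{thm:killer}
Let $B$ be a ball of capacity $r$ with $2r\le\nu(P^2)$, and let $H$ be supported in $B$. Let $\chi:M\to[0,1]$ be a smooth function supported in $B$ and equal to $1$ on a concentric ball whose interior contains the support of $H$. Then
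\[
c(H-a\chi)\le0\qquad\text{for every }a\ge\max\{c(H),0\}.
\]
\end{thm}

When $c(H)>0$, stability gives $c(H-c(H)\chi)=0$. By Gromov's two-ball argument, the hypothesis of Theorem~\ref{thm:killer} holds for every ball in a disjoint collection except possibly the largest. The largest ball is handled separately.

Our construction does not use bifurcation diagrams. We restrict a Floer class representing $T^a\cdot1$ to the complement of the ball. If $H\ge0$, the restriction is exactly $T^a$. If $H$ changes sign, it may differ from $T^a$ by a torsion element, and this is the main difficulty. We show that on the boundary sphere the class is a Laurent series in one variable, whose positive powers extend to the complement and whose negative powers extend to the ball. A Birkhoff-type factorization of this series then produces a better representative.

\subsection{Convex domains.}

It is natural to ask whether Theorem~\ref{thm:main} extends to convex domains. It does not, and nothing better than subadditivity holds for two such domains.

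\begin{thm}\label{thm:convex}
For every $\varepsilon>0$ there exist disjoint symplectic embeddings $V_1,V_2\subset\CP^2$ of strictly convex domains, a number $0<a<\varepsilon$, and autonomous Hamiltonians $H_i$ supported in $V_i$, such that
\[
c(H_1)\le a,\qquad c(H_2)\le a,\qquad c(H_1+H_2)\ge(2-\varepsilon)a.
\]
Moreover, $V_1$ is an ellipsoid and the ratio of its axes is $\varepsilon$-close to $1$.
\end{thm}

These domains have simply connected and dynamically convex boundaries. Hence the size condition $C(U_i)\le\kappa$ of \cite[Theorem 4]{Tan}, which Theorem~\ref{thm:main} removes for balls, cannot be removed in general.

\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} sets up the Floer theory that we use. In Section~\ref{sec:laurent} we construct the Laurent expansions. Theorem~\ref{thm:killer} is proved in Section~\ref{sec:killers}, Theorem~\ref{thm:main} and Corollary~\ref{cor:cases} in Section~\ref{sec:max}, and Theorem~\ref{thm:convex} in Section~\ref{sec:convex}.

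\section{Preliminaries.}\label{sec:prelim}

\subsection{Quantum cohomology.}

Let $\Lambda$ be the field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\Q$ and real $\lambda_i\to\infty$. Put $\Lambda_0=\{\nu\ge0\}$ and $\m=\{\nu>0\}$. We write $QH=H^{\rm ev}(M;\Lambda)$ for the even quantum cohomology, $QH_0=H^{\rm ev}(M;\Lambda_0)$, and $I\subset QH_0$ for the $\Lambda_0$-span of the classes of positive degree. Thus $QH_0=\Lambda_0\oplus I$. The coefficient of $1$ in $\alpha\in QH$ equals $\int_M P\alpha$.

\begin{lemma}[Gromov \cite{Gro}]\label{lem:gromov}
If $M$ contains a ball of capacity $r$, then $\nu(P\beta)\ge r$ for all $\beta\in I$. If $M$ contains disjoint balls of capacities $r$ and $r'$, then $\nu(P^2)\ge r+r'$.
\end{lemma}
\begin{proof}
The corresponding cup products vanish. Compute the quantum corrections with point constraints at the centers, and with an almost complex structure that is standard on slightly smaller balls. A non-constant holomorphic curve through the center of such a ball has area at least its capacity inside it.
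\end{proof}

\subsection{Floer homology of compact subsets.}

We keep the sign conventions of \cite{Tan}. In particular $\omega(X_G,\cdot)=-dG$, and $c(G)=\max G$ for $C^2$-small autonomous $G$. We use the standard stability, subadditivity and homotopy invariance of $c$, see \cite[Chapter 12]{MS}.

For non-degenerate $G$, let $CF(G)$ be the free $\Z_2$-graded $\Lambda_0$-module generated by the contractible $1$-periodic orbits. A solution of $\partial_sv+J(\partial_tv-X_{G_s})=0$ that runs from $\gamma_-$ to $\gamma_+$ is counted with the factor $T^{W(v)}$, where the \emph{weight} is
\begin{equation}\label{eq:weight}
W(v)=\int v^*\omega+\int G_-(\gamma_-)\,dt-\int G_+(\gamma_+)\,dt=\int\big(|\partial_sv|^2-\partial_sG_s\big)\,ds\,dt.
\end{equation}
The differential, and the continuation maps $CF(G)\to CF(G')$ for $G\ge G'$, are therefore defined over $\Lambda_0$. The PSS map uses the same weights with $G_-=0$, and is defined over $\Lambda$.

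Fix $E>0$. For a compact set $Y\subset M$ and a continuous Hamiltonian $F$, put
\[
SH(Y;F):=\operatorname{Hom}_{\Lambda_0}\Big(\m,\ \varinjlim_G H\big(CF(G)\otimes\Lambda_0/T^E\big)\Big).
\]
The limit is taken along continuation maps, over non-degenerate $G$ with $G>F$ on $Y$. For $F=0$ this is a truncated version of the relative symplectic cohomology of \cite{Var}. We write $HF(F)$ for the same construction with $Y=M$ and without truncation.

An element $u$ of these modules is just a compatible family of elements $T^\epsilon u$, $\epsilon>0$, of the direct limit. This standard device provides units, compare \cite{TV} and \cite[Remark 1.2]{AD}. An exact sequence of direct limits gives a sequence that is exact up to multiplication by $T^\epsilon$ for every $\epsilon>0$. A map whose kernel and cokernel are annihilated by $\m$ gives an isomorphism. We use the following properties.

\begin{itemize}
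\item (restriction) There are functorial maps $HF(F)\to SH(Y;F)\to SH(Y';F')$ whenever $Y'\subset Y$ and $F'\le F$ on $Y'$. We denote a change of set by $u|_{Y'}$ and a decrease of the Hamiltonian by $\iota$. The module $SH(Y;F)$ depends only on the values of $F$ on $Y$.

\item (shift) For a constant $b\ge0$ we identify $SH(Y;F+b)=SH(Y;F)$, and then $\iota:SH(Y;F+b)\to SH(Y;F)$ is multiplication by $T^b$. The same holds for $HF$. Hence, if $|F-F'|\le\eta$, there are maps in both directions whose compositions are $T^{2\eta}$.

\item (classes) Inverting $T$ and the PSS map assigns to an even element $u\in HF(F)$ its \emph{class} $\bar u\in QH$. The class is preserved by $\iota$, and vanishes exactly when $u$ is torsion. It identifies $HF^{\rm ev}(0)$ with $QH_0$, and
\[
c(F)=\inf\{a:\ \bar u=T^a\text{ for some }u\in HF(F)\}.
\]
This agrees with the usual definition, see \cite[Proposition 2.4]{MSV}.

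\item (products) Suppose that cofinal families for $(Y,F)$ and $(Y,F')$ can be chosen as small perturbations of Poisson commuting Hamiltonians, those in the first family being autonomous. Counting pairs of pants, for a small perturbation of a flat Hamiltonian connection, defines
\[
SH(Y;F)\otimes SH(Y;F')\to SH(Y;F+F'),
\]
and similarly for $HF$. The small curvature is absorbed by the strict inequalities in the direct limit. This is the construction behind subadditivity \cite{Oh,Sch}, see also \cite{TV}. The products are associative, graded commutative, unital and compatible with restriction, and they induce the quantum product on classes.
\end{itemize}

We only multiply by constants, by toric functions, and by radial functions on a ball. The latter commute with $H$ when they are constant on its support. In particular, all of the modules are $QH_0$-modules, and all restriction maps are $QH_0$-linear.

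We let $E$ be arbitrarily large. An element of $SH(Y;F)$, given for each $E$, is called \emph{negligible} if it is annihilated by $T^C$ for some $C$ independent of $E$. The restriction of a torsion element of $HF(F)$ is negligible.

\subsection{Two locality statements.}

Varolgunes \cite[Proposition 4.1.1]{Var} proved the following. Let $f,g$ be non-degenerate Hamiltonians such that $\{f<g\}$ and $\{f>g\}$ have disjoint closures. Assume that no $1$-periodic orbit of $f$, $g$, $\min(f,g)$ or $\max(f,g)$ meets both sets. Then the square of continuation maps between the four Floer complexes has an acyclic total complex over $\Lambda_0$.

Now let $U$ be a closed ball in the interior of $Y$. Put $Z=\partial U$ and $Y'=Y\setminus\Int U$, and let $F$ vanish near $Z$. Take $G$ in a cofinal family for $(Y,F)$, radial with a small non-zero slope on a thin collar of $Z$. Obtain $f$ by lowering $G$ on the inner side of $Z$, and $g$ by lowering it on the outer side, with no change near $Z$. No orbit crosses $Z$, and the four Hamiltonians run through cofinal families for $Y'$, $U$, $Z$ and $Y$. The complexes are free, so the square stays acyclic modulo $T^E$. Passing to the limit as in \cite{Var} gives the Mayer--Vietoris triangle
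\begin{equation}\label{eq:MV}
SH(Y;F)\to SH(U;F)\oplus SH(Y';F)\to SH(Z;0)\to SH(Y;F)[1],
\end{equation}
which is exact up to multiplication by any $T^\epsilon$.

The second statement is the crossing energy bound of Usher \cite[Lemma 2.3]{Ush09} and Hein \cite[Proposition 3.2]{Hein}. Consider a shell bounded by level sets of an autonomous Hamiltonian that has no $1$-periodic orbits in it. There is $\delta>0$ such that every Floer cylinder that meets both boundary components of the shell has energy at least $\delta$. The proof uses only the equation on the shell. It therefore applies to continuation cylinders whose equation is $s$-independent there, and $\delta$ is uniform over compact families of such equations.

\begin{rem}\label{rem:foundations}
Semipositivity is assumed only so that all counts are defined classically. We expect the proofs to carry over to all closed symplectic manifolds by virtual techniques, but we do not claim this here.
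\end{rem}

\section{Laurent expansions on the boundary of a ball.}\label{sec:laurent}

Fix a ball of capacity $r$ with center $p$, and let $z=\pi|q|^2$ be its radial coordinate. For $0<\rho<r$ put
\[
U_\rho=\{z\le\rho\},\qquad K_\rho=M\setminus\Int U_\rho,\qquad Z_\rho=\partial U_\rho,\qquad S_\rho=\max\{\rho-z,0\},
\]
where $S_\rho$ is extended by zero to $M$. We omit $\rho$ when it is fixed. The \emph{slope} of a radial function is its derivative with respect to $z$. Apart from $p$, the $1$-periodic orbits of such a function lie where its slope is an integer. If it is linear near $p$ with slope $\lambda\notin\Z$, then $p$ is a non-degenerate even generator. Its degree is $2n\lceil\lambda\rceil$, in the grading where the unit has degree zero.

We take $J$ to be standard on the closed ball under consideration. In the PSS and product counts below, all non-constant solutions leave this ball, so transversality is achieved by perturbing outside it.

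\subsection{Dividing the point class.}

A \emph{model of slope $\lambda\in(0,1)$} is a non-degenerate Hamiltonian $G$, obtained from a radial one by a small perturbation outside $U$, such that
\[
G=\lambda(z-\rho)+\epsilon\ \text{ on }U,\qquad \epsilon\le G\le2\epsilon\ \text{ on }K,\qquad\text{where }0<\epsilon<(1-\lambda)\rho.
\]
Models are cofinal for $HF(-S)$. The next lemma is a version, for the point class, of the computation of spectral invariants of slow Hamiltonians in \cite{Ush10}.

\begin{lemma}\label{lem:xi}
There is $\xi=\xi_\rho\in HF(-S)$ with $T^\rho\xi=\iota(P)$. For every model $G$, the element $T^{\rho+G(p)}\xi$ is represented by a cycle $\zeta\in CF(G)$ with $\zeta\equiv\pm p\pmod\m$.
\end{lemma}

\begin{proof}
The cycle $\PSS(P)$ counts planes $v:\C\to M$ with $v(0)=p$ that solve the Floer equation for $G_s=b(s)G$. Here $e^{2\pi(s+it)}$ is the coordinate on $\C$, and $b$ increases from $0$ to $1$. Subtracting $\epsilon$ from $G$ changes all weights by the same amount. So, to compare weights, we may assume that $G=\lambda(z-\rho)$ on $U$ and $0\le G\le\epsilon$ on $K$. The constant solution then has weight $\lambda\rho$. We claim that every other solution has weight at least $\rho-\epsilon$, which is greater than $\lambda\rho$.

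On $\Omega=v^{-1}(\Int U)$ the map
\[
\tilde v=\exp\Big(2\pi\lambda\int_{-\infty}^s b\Big)\,v
\]
to $\C^n$ is holomorphic. If $v$ converges to $p$ as $s\to\infty$, then $\tilde v$ extends over $\infty$ because $\lambda<1$, and we add $\infty$ to $\Omega$. In particular, a solution that stays in $U$ is constant. The same argument shows that the kernel of the linearized operator at the constant solution consists of the constants. This operator has index $2n$, so the constant solution is regular and transverse to the point constraint.

Let $v$ be non-constant. Its weight is the integral of the form $v^*\omega-d(G_s(v)\,dt)$. By \eqref{eq:weight}, the complement of $\Omega$ contributes at least $-\epsilon$. Let $\theta$ be the standard primitive of $\omega$ on $U$. We may assume that $v$ is transverse to $Z$, by approximating $\rho$ with regular values. Since $G$ vanishes on $Z$, Stokes' theorem shows that $\Omega$ contributes $\int_{\partial\Omega}v^*\theta$, plus $\lambda\rho$ if $\infty\in\Omega$. The form $\theta/z$ is invariant under real dilations, so
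\[
\int_{\partial\Omega}v^*\theta=\rho\int_{\partial\Omega}\tilde v^*(\theta/z)=\frac{\rho}{4\pi}\int_\Omega\Delta\log|\tilde v|^2\ge\rho.
\]
The inequality holds because $\log|\tilde v|^2$ is subharmonic and $\tilde v(0)=0$. This proves the claim. Returning to the original $G$, we conclude that $\zeta:=T^{G(p)}\PSS(P)$ lies in $CF(G)$ and is congruent to $\pm p$.

Let $G'<G$ be a second model whose constant $\epsilon'$ is much smaller than $\epsilon$. Consider the chain homotopy between $\PSS_{G'}(P)$ and the continuation of $\PSS_G(P)$. It counts planes for Hamiltonians that are again linear on $U$, with slopes in $[0,1)$, and whose total increase on $K$ is at most $\epsilon+\epsilon'$ in the normalization above. The same estimate shows that $T^{G(p)}$ times this homotopy is defined over $\Lambda_0$. Hence $[\zeta]$ is mapped to $T^{G(p)-G'(p)}[\zeta']$. Since $\rho+G(p)\to0$ along a cofinal sequence, these classes define $\xi$. Finally, $\iota(P)$ is represented by $\PSS(P)$, so $T^\rho\xi=\iota(P)$.
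\end{proof}

We need one computation of a product. Let $G_1,G_2$ be non-degenerate Hamiltonians, obtained from radial ones by small perturbations outside a ball $U$. Choose product data that are flat on $U$ and have non-negative weights. This is possible with an output Hamiltonian $G_3$ that equals $G_1+G_2$ on $U$ and is slightly lower outside.

\begin{lemma}\label{lem:pants}
Assume that $G_1,G_2,G_3$ are linear near $p$ with non-integer slopes $\lambda_1,\lambda_2,\lambda_3$, and that $\lceil\lambda_1\rceil+\lceil\lambda_2\rceil=\lceil\lambda_3\rceil$. Then $p\cdot p\equiv\pm p\pmod\m$.
\end{lemma}
\begin{proof}
A solution of weight zero has zero energy, so it is a flat section. If its inputs are $p$, it is constant. The same energy identity shows that the linearized operator at the constant solution is injective. Its index is zero by the assumption on the slopes, so this solution is regular.
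\end{proof}

\subsection{Polynomials on the complement.}

\begin{lemma}\label{lem:span}
Let $k\ge0$, $u\in HF^{\rm ev}(-kS)$ and $\epsilon>0$. Then
\[
T^\epsilon u=\iota(\beta)+\sum_{j=0}^kc_j\,\iota(\xi^j)\qquad\text{for some }\beta\in I\text{ and }c_j\in\Lambda_0.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $\eta>0$ be small, and let $\zeta$ be the cycle of Lemma~\ref{lem:xi} for a model of slope $1-\eta$. By Lemma~\ref{lem:pants}, its $k$-th power is a cycle $\zeta^k\equiv\pm p$ in $CF(G'')$. Here $G''$ is $O(\eta)$-close to $-kS$ and has slope $k-k\eta$ on $U$.

Choose $G'\ge G''$ that is $O(\eta)$-close to $-(k-1)S$, agrees with $G''$ near $K$, and is radial on $U$ with all slopes in $(k-1,k)$. The two Hamiltonians have the same $1$-periodic orbits, and $p$ is the only one in $U$. Let $\Psi:CF(G')\to CF(G'')$ be the continuation map of the linear homotopy. A solution of weight zero is $s$-independent, and those at the orbits $\gamma\ne p$ are regular. Thus $\Psi(\gamma)\equiv\gamma\pmod\m$ for $\gamma\ne p$. By Nakayama's lemma, the elements $\Psi(\gamma)$, $\gamma\ne p$, together with $\zeta^k$ form a basis of $CF(G'')$.

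It follows that an even cycle in $CF(G'')$ has the form $\Psi(w)+c_k\zeta^k$, with $w$ even and $c_k\in\Lambda_0$. Then $\Psi(dw)=0$. The chain $dw$ is odd, so it does not involve $p$, and $\Psi$ is injective on such chains. Hence $w$ is a cycle.

We apply this to a cycle representing $T^{O(\eta)}u$. It shows that $T^{O(\eta)}u$ is the sum of a multiple of $\xi^k$ and of an element that comes from $HF(-(k-1)S)$. The induction hypothesis completes the proof.
\end{proof}

\begin{cor}\label{cor:unique}
An even element of $HF(-S_\rho)$ is determined by its class. In particular, for $\rho<R<r$ the map $HF(-S_R)=HF(-S_R+R-\rho)\to HF(-S_\rho)$ sends $\xi_R$ to $\xi_\rho$.
\end{cor}
\begin{proof}
Suppose that $\bar u=0$, and write $T^\epsilon u=\iota(\alpha)+c_1\xi$ with $\alpha\in QH_0$. Then $\alpha=-c_1T^{-\rho}P$. So $c_1$ is divisible by $T^\rho$, and $T^\epsilon u$ is a multiple of $T^\rho\xi-\iota(P)=0$. As $\epsilon$ is arbitrary, $u=0$. In the second assertion, both elements have class $T^{-\rho}P$.
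\end{proof}

We put $x=x_\rho:=\xi_\rho|_{K_\rho}\in SH(K_\rho;0)$. By Corollary~\ref{cor:unique} and the shift property,
\begin{equation}\label{eq:rescale}
\xi_{\rho_0}|_{K_\rho}=T^{\rho-\rho_0}x_\rho\qquad\text{for }\rho_0\le\rho.
\end{equation}

\subsection{Power series on the ball.}

The next lemma reflects the periodicity of the Reeb flow on a round sphere. Laurent polynomials arise for the same reason in Uebele's work on Liouville domains \cite{Ueb}. See also the computation of Dickstein and Ganor \cite{DG} for balls in $\CP^n$.

\begin{lemma}\label{lem:invert}
For every $E$ there is $\sigma\in SH(U;S)$ with $\sigma\cdot\xi|_U=1$ in $SH(U;0)$.
\end{lemma}

\begin{proof}
Fix $\rho<\rho'<R<r$. By Corollary~\ref{cor:unique}, it suffices to invert the restriction of $\xi_R$ to $U=U_\rho$.

Let $\eta>0$ be small. Let $G_-$ be a model of slope $1-\eta$ for the radius $R$, with cycle $\zeta$. Let $G_+$ be a non-increasing radial Hamiltonian, perturbed outside $U_R$ to be non-degenerate, such that:
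\begin{itemize}
\item $G_+=(1+\eta)(R-z)$ on $U$, so that $G_+>S_R$ there;
\item all of its slopes on $U_R$ lie in $(-2,-1)$;
\item its slope is $-3/2$ on the shell $\{\rho'\le z\le R\}$.
\end{itemize}
Let $G_0$ be the output Hamiltonian of the product, so that $G_0=G_++G_-$ on $U_R$. It is positive on $U$ and less than $4\eta R$ everywhere. Its slopes on $U_R$ lie in $(-1,0)$, and it has slope $-1/2-\eta$ on the shell. For both $G_+$ and $G_0$, the only $1$-periodic orbit in $U_R$ is $p$. Let $\delta>0$ be a crossing energy bound for the shell that is valid for both Hamiltonians and for all small $\eta$. We first work with $E=\delta$.

Every trajectory counted in $dp\in CF(G_+)$ crosses the shell. So $p$ is a cycle modulo $T^\delta$, and it defines an element of $SH(U;S_R)$. By Lemma~\ref{lem:pants}, with slopes $-1-\eta$, $1-\eta$ and $-2\eta$, we have
\[
p\cdot\zeta=\mu p+w\in CF(G_0),
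\]
where $\mu\in\Lambda_0$ is invertible and $w$ does not involve $p$. The element $T^{4\eta R}\cdot1\in SH(U;0)$ is also represented in $CF(G_0)$, say by $\mu'p+w'$, where $w'$ does not involve $p$.

Now lower $G_0$ by a function that vanishes on $U$ and equals $\delta$ on $K_{\rho'}$, and consider the continuation map. A solution that starts at an orbit other than $p$ either stays in $K_{\rho'}$ or crosses the shell. In both cases its weight is at least $\delta$. Hence $w$ and $w'$ are mapped to zero modulo $T^\delta$. We obtain $\sigma_\eta\in SH(U;S_R)$ with $\sigma_\eta\xi_R=T^{4\eta R}$.

Since $\eta$ is arbitrary, the kernel and cokernel of
\[
\xi_R\,\cdot\,:SH(U;S_R)\to SH(U;0)
\]
are annihilated by $\m$ when $E=\delta$. The same argument applies to any smaller $\delta$. Multiplication by $\xi_R$ commutes with the long exact sequences induced by
\[
0\to\Lambda_0/T^E\to\Lambda_0/T^{E+\delta}\to\Lambda_0/T^\delta\to0.
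\]
By the five lemma it is an isomorphism for every $E$. We take $\sigma$ to be the preimage of $1$.
\end{proof}

Put $y:=\iota(\sigma)\in SH(U;0)$. Since $S$ vanishes on $Z$, we have $xy=1$ in $SH(Z;0)$.

\begin{lemma}\label{lem:ball}
The following hold in $SH(U_\rho;0)$.
\begin{enumerate}
\item For every $\beta\in I$ we have $\beta|_U=\sum_{j\ge1}d_jT^{-j\rho}y^j$, where the $d_j\in\Lambda$ do not depend on $\rho$ and satisfy $\nu(d_j)\ge jr$.
\item If $2r\le\nu(P^2)$, then $\beta|_U=0$ for every $\beta\in I$.
\item If $\rho<\Theta(M)$, then $1$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\in I$. By Lemma~\ref{lem:gromov}, $P\beta=d_1+\beta_1$ with $d_1\in T^r\Lambda_0$ and $\beta_1\in T^rI$. By Corollary~\ref{cor:unique}, $\xi\beta=\iota(T^{-\rho}P\beta)$. We restrict this identity and $T^\rho\xi=\iota(P)$ to $U$, and multiply by $\sigma$. This gives
\begin{equation}\label{eq:recursion}
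\beta=y\cdot T^{-\rho}(d_1+\beta_1),\qquad T^\rho=yP\qquad\text{in }SH(U;0).
\end{equation}
Iterating the first identity proves (1). The process terminates because $T^E=0$.

For (2), let $\mathcal I$ be the ideal of $SH(U;0)$ generated by $T^\rho$ and $I$. We have $d_1=\int_MP^2\beta$, so $\nu(d_1)\ge2r$. The first identity in \eqref{eq:recursion} shows that $I$ is mapped into $T^{r-\rho}\mathcal I$. Since $P\in I$, the second one shows that $T^\rho\in T^{r-\rho}\mathcal I$. Hence $\mathcal I=T^{r-\rho}\mathcal I$, and so $\mathcal I=0$.

For (3), choose $k$ such that $\alpha:=T^{-k\rho}P^k$ has positive valuation. The element $\xi^k-\iota(\alpha)\in HF(-kS)$ has class zero, so it is torsion. Multiplying its restriction by $\sigma^k$, we see that $1-y^k\alpha$ is negligible. It is also invertible, because $y^k\alpha$ is nilpotent.
\end{proof}

For monotone manifolds, a relation between large balls and nilpotent deformations of $P$ appears in \cite[Theorem 1.8]{AD}.

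\section{Constructing spectral killers.}\label{sec:killers}

\subsection{Gluing.}

Let $F$ be a Hamiltonian and let $D\ge\max\{\max F,0\}$. Denote by $e\in HF(F)$ the image of the unit under $HF(0)=HF(D)\to HF(F)$, so that $\bar e=T^D$. For $a\ge0$, we say that $w\in SH(Y;F)$ \emph{has class $T^a$} if $T^Dw-T^ae|_Y$ is negligible. This property does not depend on $D$ and passes to restrictions. It holds for $w$ if and only if it holds for $\iota(w)$, since the kernel of $\iota$ is annihilated by a fixed power of $T$. If $F=0$ on $Y$, it means that $w-T^a$ is negligible.

\begin{lemma}\label{lem:glue}
Let $U_1,\dots,U_m$ be disjoint closed balls of capacities less than $\Theta(M)$, with boundaries $Z_i$. Let $K$ be the complement of their interiors, and let $F$ vanish near every $Z_i$. Suppose that for every $E$ there are $w_i\in SH(U_i;F)$ and $w_K\in SH(K;F)$ such that $w_i|_{Z_i}=w_K|_{Z_i}$ for all $i$, and $w_K$ has class $T^a$. Then $c(F)\le a$.
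\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ball}(3), a fixed power of $T$ annihilates $SH(U_i;0)$ and $SH(Z_i;0)$. By the shift property, the same is true of $SH(U_i;F)$. Fix $\epsilon>0$ and apply \eqref{eq:MV} to the balls one at a time. We obtain $w\in SH(M;F)$ with $w|_K=T^\epsilon w_K$. We also see that the kernel of $SH(M;F)\to SH(K;F)$ is annihilated by a fixed power of $T$. Therefore
\[
T^{C+D}w=T^{C+a+\epsilon}e\qquad\text{in }SH(M;F)
\]
for some $C$ independent of $E$.

Take $E>C+D$. After multiplication by $T^\epsilon$, this identity holds in the complex of some $G>F$. It reads
\[
T^{C+D}w_0-T^{C+a+\epsilon}e_0=dw'+T^Ew''\qquad\text{in }CF(G),
\]
where $e_0$ is a cycle of class $T^{D+\epsilon}$. The module $CF(G)$ is free, so $w_0-T^{E-C-D}w''$ is a cycle, and its class is $T^{a+2\epsilon}$. Hence $c(F)\le c(G)\le a+2\epsilon$.
\end{proof}

\subsection{Improving the representative.}

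Let $H$ be supported in the interior of $U_{\rho_0}$, and let $a>\max\{c(H),0\}$. Choose $u\in HF(H)$ with $\bar u=T^a$ that is divisible by a positive power of $T$. Choose $k$ with $H\ge-kS_{\rho_0}$. By Lemma~\ref{lem:span},
\begin{equation}\label{eq:expansion}
\iota(u)=\iota(\beta)+\sum_{j=0}^kc_j\,\iota(\xi_{\rho_0}^j)\ \text{ in }HF(-kS_{\rho_0}),\qquad\beta\in I,\quad c_j\in\Lambda_0.
\end{equation}
Let $\rho\in(\rho_0,r)$ and put $\phi(X)=\sum_jc_jT^{j(\rho-\rho_0)}X^j$. By \eqref{eq:rescale},
\begin{equation}\label{eq:onK}
u|_{K}=\beta+\phi(x),\qquad \beta+\phi(T^{-\rho}P)=T^a.
\end{equation}

\begin{prop}\label{prop:normal}
For all $\rho\in(\rho_0,r)$ outside a countable set, there is $b\in[0,a]$ such that $\phi$ is divisible by $T^b$ and the following holds. For every $E$ there are $u_U\in SH(U;H)$ and $u_K\in SH(K;0)$ such that $u_U|_Z=u_K|_Z$, the element $u_K$ has class $T^a$, and
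\[
u_K\in T^a\,SH(K;0)+T^{a-b}\beta\cdot SH(K;0).
\]
\end{prop}

\begin{proof}
Let $\cR$ be the ring of series $\sum_{j\in\Z}a_jX^j$ with $a_j\in\Lambda_0$ and $\nu(a_j)\to\infty$ as $|j|\to\infty$. Since $T^E=0$, the substitution $X\mapsto x$, $X^{-1}\mapsto y$ defines a ring homomorphism $\cR\to SH(Z;0)$. By \eqref{eq:onK} and Lemma~\ref{lem:ball}(1), $u|_Z$ is the image of
\[
\Phi=\phi(X)+\sum_{j\ge1}d_jT^{-j\rho}X^{-j}.
\]
For every $j\in\Z$, the coefficient of $X^j$ in $\Phi$ is $T^{j\rho}$ times an element that does not depend on $\rho$. So, outside a countable set of radii, the non-zero coefficients have distinct valuations.

If $\Phi$ is divisible by $T^a$, we take $b=a$, $u_U=u|_U$ and $u_K=u|_K$. Otherwise a single monomial of $\Phi$ has the least valuation $b<a$. Then $\Phi$ is $T^b$ times a unit of $\cR$, and $Q:=T^a/\Phi$ lies in $T^{a-b}\cR$. Let $\Pi$ be the projection of $\cR$ onto the positive powers of $X$. The map $h\mapsto-\Pi(Q(1-h))$ is a contraction. Its fixed point $h$ lies in $T^{a-b}\cR$ and contains only positive powers of $X$. The series
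\[
g:=h+Q(1-h)
\]
contains no positive powers of $X$, and it satisfies
\begin{equation}\label{eq:birkhoff}
g\Phi=T^a+h\cdot(\Phi-T^a).
\end{equation}
We regard $g$ as an element of $SH(U;0)$ and $h$ as an element of $SH(K;0)$, and we put
\[
u_U:=g\cdot u|_U,\qquad u_K:=T^a+h\cdot(u|_K-T^a).
\]
These agree on $Z$ by \eqref{eq:birkhoff}. The element $u|_K-T^a$ is negligible, so $u_K$ has class $T^a$. Finally, $u_K=T^a(1-h)+h\phi(x)+h\beta$, where $h$ is divisible by $T^{a-b}$ and $\phi$ is divisible by $T^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:killer}]
By stability we may assume that $a>\max\{c(H),0\}$. Choose $\rho_0<\rho$ as in Proposition~\ref{prop:normal}, with $\chi=1$ near $U=U_\rho$. Note that $\rho<\nu(P^2)/2\le\Theta(M)$.

The class $\bar\xi=T^{-\rho}P$ satisfies $\bar\xi^{\,2}\in QH_0$. By \eqref{eq:onK},
\[
\beta=T^a-\phi(\bar\xi)\in T^b\,(QH_0+QH_0\,\bar\xi).
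\]
Every element of $QH_0+QH_0\,\bar\xi$ is the class of an element of $HF(-S)$. By Corollary~\ref{cor:unique}, $\iota(\beta)$ is therefore divisible by $T^b$ in $HF(-S)$, and hence so is $\beta|_K$. Proposition~\ref{prop:normal} now gives $u_K=T^aw$ for some $w\in SH(K;0)$.

Put $F=H+a(1-\chi)$. Then $F=H$ on $U$, $F=0$ near $Z$, and $0\le F\le a$ on $K$. Let $w_K$ be the image of $w$ under
\[
SH(K;0)=SH(K;a)\to SH(K;F).
\]
Its further image in $SH(K;0)$ is $T^aw=u_K$. So $w_K$ has class $T^a$ and agrees with $u_U$ on $Z$. By Lemma~\ref{lem:glue}, $c(F)\le a$. Since $F=H-a\chi+a$, the theorem follows.
\end{proof}

\section{Deducing the max inequality.}\label{sec:max}

Theorem~\ref{thm:killer} may not apply to the largest ball. For this ball we prove instead that adding bumps of height $a$ in the other balls does not raise the spectral invariant above $a$.

\begin{prop}\label{prop:large}
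Let $B_1,\dots,B_N$ be as in Theorem~\ref{thm:main}. Let $H$ be supported in $B_1$, and let $\chi:M\to[0,1]$ be a smooth function supported in $B_2\cup\dots\cup B_N$. Then $c(H+a\chi)\le a$ for every $a>\max\{c(H),0\}$.
\end{prop}

\begin{proof}
For $i\ge2$, Lemma~\ref{lem:gromov} gives $2r_i\le r_1+r_i\le\nu(P^2)$. Choose closed concentric balls $U_i\subset B_i$, $i\ge2$, whose interiors contain the support of $\chi$. Their capacities are less than $\Theta(M)$. By Lemma~\ref{lem:ball}(2),
\begin{equation}\label{eq:vanish}
\beta|_{U_i}=0\ \text{ in }SH(U_i;0)\qquad\text{for all }\beta\in I\text{ and }i\ge2.
\end{equation}
We will also use the following observation. If an element of $SH(U_i;0)$ is divisible by $T^a$, then it comes from $SH(U_i;a)$, and hence from $SH(U_i;a\chi)$. Put $F=H+a\chi$. The notation of Section~\ref{sec:killers} refers to the ball $B_1$.

\medskip\noindent\underline{Case 1: $r_1\le\Theta(M)$.}
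Take $u_U$ and $u_K$ from Proposition~\ref{prop:normal}, and put $U_1=U_\rho$. By \eqref{eq:vanish}, $u_K|_{U_i}$ is divisible by $T^a$ for $i\ge2$. So it lifts to an element $w_i\in SH(U_i;F)$. We apply Lemma~\ref{lem:glue} to the balls $U_1,\dots,U_N$, the elements $u_U,w_2,\dots,w_N$, and the restriction of $u_K$ to the complement. This gives $c(F)\le a$.

\medskip\noindent\underline{Case 2: $\omega=\kappa c_1$ on $\pi_2(M)$ and $r_1>\Theta(M)$.}
For degree reasons, only spheres with $c_1\ge n$ contribute to $P^2$. If $\kappa\le0$, then $P^2=0$ and $\Theta(M)=\infty$. So $\kappa>0$.

Give $T$ the degree $2/\kappa$, so that the quantum product is homogeneous. Since $P^k$ has degree $2nk$, we have $\nu(P^k)\ge(k-1)n\kappa$. Thus $r_1>\Theta(M)\ge n\kappa$, and we may choose $\rho_0\ge n\kappa$.

Give an orbit $\gamma$ of $G$ the degree
\[
\operatorname{CZ}(\gamma,\hat\gamma)+n+\frac2\kappa\,\mathcal A_G(\gamma,\hat\gamma),
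\]
where $\hat\gamma$ is a capping and $\mathcal A_G$ is the action. By monotonicity this does not depend on $\hat\gamma$. The differential has degree one, and the continuation maps, PSS maps and products have degree zero. We may therefore replace $u$, and both sides of \eqref{eq:expansion}, by their homogeneous components in the degree of $T^a$. The element $\xi_{\rho_0}$ is homogeneous, with the same degree as $T^{n\kappa-\rho_0}$. So $c_j$ becomes a scalar multiple of $T^{a+j(\rho_0-n\kappa)}$, and $\phi$ is divisible by $T^a$.

By \eqref{eq:onK} and \eqref{eq:vanish}, $u|_{U_i}$ is divisible by $T^a$ for $i\ge2$, so it lifts to $w_i\in SH(U_i;F)$. We apply Lemma~\ref{lem:glue} to the balls $U_2,\dots,U_N$ only, the elements $w_2,\dots,w_N$, and the restriction of $u$ to the complement of these balls. Again $c(F)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all $c(H_i)\le0$, the claim follows from subadditivity. Otherwise, let $a>\max_ic(H_i)>0$. For $i\ge2$ we have $2r_i\le\nu(P^2)$. Choose $\chi_i$ as in Theorem~\ref{thm:killer} for $H_i$, and put $\chi=\sum_{i\ge2}\chi_i$. The summands on the right-hand side of
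\[
H_1+\cdots+H_N=(H_1+a\chi)+\sum_{i\ge2}(H_i-a\chi_i)
\]
Poisson commute at all times. Subadditivity, Proposition~\ref{prop:large} and Theorem~\ref{thm:killer} give
\[
c(H_1+\cdots+H_N)\le c(H_1+a\chi)+\sum_{i\ge2}c(H_i-a\chi_i)\le a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
If $P$ is nilpotent, then $\Theta(M)=\infty$. By Lemma~\ref{lem:gromov} we always have $r_2\le\Theta(M)$, which covers the case $r_1=r_2$. It also shows that Theorem~\ref{thm:main} applies to $B_2,\dots,B_N$, and the last assertion then follows from subadditivity.

For the first case, let $\rho<r_1$ and $a>c(kS_\rho)$. The product of $\xi^k\in HF(-kS_\rho)$ with an element of $HF(kS_\rho)$ of class $T^a$ lies in $QH_0$ and equals $T^{a-k\rho}P^k$. Hence
\[
\nu(P^k)\ge k\rho-c(kS_\rho).
\]
If $B_1$ is displaceable, then $c(kS_\rho)$ is bounded in $k$ by the energy-capacity inequality. The same holds if $B_1$ contains no compact set that is heavy in the sense of \cite{EP}. Indeed, a non-heavy compact set has finite spectral capacity, by \cite[Theorem 1.7]{MSV} and \cite[Theorem 1.1]{AD}. In both situations $\Theta(M)\ge\rho$ for all $\rho<r_1$.
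\end{proof}

\section{A counterexample for convex domains.}\label{sec:convex}

Let $M=\CP^2$, with lines of area $1$. Let $(z_1,z_2)$ be the moment map, with image $\{z_1,z_2\ge0,\ z_1+z_2\le1\}$. The function $z=z_1+z_2$ is the radial coordinate of the ball $\{z<1\}$. We have $QH=\Lambda[\mathsf h]/(\mathsf h^3-T)$ and $P=\mathsf h^2$, where $\mathsf h$ is the hyperplane class.

The following lemma uses the low-energy comparison between Hamiltonian and Lagrangian Floer theory that goes back to Chekanov \cite{Che} and Albers \cite{Alb}. See \cite{CaZ} for a closely related estimate.

\begin{lemma}\label{lem:torus}
Let $L$ be the Lagrangian torus over an interior point $(z_1,z_2)$, and let $0<b<E<\min\{z_1,z_2,1-z\}$. If $\mu\in\Lambda_0$ and $\mu\cdot1$ is divisible by $T^b$ in $SH(L;0)$, then $\nu(\mu)\ge b$.
\end{lemma}
\begin{proof}
For the standard complex structure, the area of a holomorphic disk on $L$ is a combination of $z_1$, $z_2$ and $1-z$ with non-negative integer coefficients. So, for nearby $J$, there are no non-constant disks or spheres of area at most $E$.

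Let $G>0$ on $L$. Count Floer half-cylinders $v:(-\infty,0]\times S^1\to M$ that start at an orbit $\gamma$, have boundary on $L$, and send $(0,0)$ to a fixed point of $L$. Use the weight
\[
\int v^*\omega+\int G(\gamma)\,dt=\int|\partial_sv|^2\,ds\,dt+\int G(v(0,t))\,dt>0.
\]
No bubbling occurs for weights up to $E$. We thus obtain chain maps $CF(G)/T^E\to\Lambda_0/T^E$ that are compatible with continuation up to homotopy. Their composition with the PSS image of the unit counts disks through the fixed point, and only the constant disk contributes. Hence $T^\epsilon\cdot1$ is sent to $\pm T^\epsilon$. It follows that $\nu(\mu)+\epsilon\ge b$ for every $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $0<\tau<1/20$, and put
\[
a=\tau/3,\qquad\rho_0=(2-a)/3,\qquad\ell=3(z-\rho_0).
\]
The function $\ell-a=3z-2$ has mean zero and generates a loop in $SU(3)$, which is contractible. Hence $c(\ell)=a$.

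Consider the disjoint open sets
\[
V_1=\{\ell<a(\tau+4z_2)\},\qquad V_2'=\{z_2<2\tau,\ \ell>9a\tau\}.
\]
The first is an ellipsoid with axis ratio $1-4a/3$, and it contains $\{\ell\le0\}$. The second is a polydisk in the chart centered at the fixed point $z_1=1$. They contain, respectively, the Lagrangian tori
\[
L_1=\{z_2=1/2,\ \ell=2a\},\qquad L_2=\{z_2=\tau,\ \ell=10a\tau\}.
\]
Let $V_2\subset V_2'$ be a smooth strictly convex domain that contains $L_2$. Choose smooth functions $f_i:M\to[0,1]$ supported in $V_i$, with $f_1=1$ on $\{\ell\le0\}\cup L_1$ and $f_2=1$ on $L_2$. Put
\[
H_1=f_1\ell,\qquad H_2=af_2,\qquad H=H_1+H_2.
\]
Since $H_1\le\ell$ and $H_2\le a$, we have $c(H_1)\le a$ and $c(H_2)\le a$.

Let $a'>c(H)$, and choose $u\in HF(H)$ of class $T^{a'}$ that is divisible by a positive power of $T$. We have $H\ge\min\{\ell,0\}=-3S_{\rho_0}$, so Lemma~\ref{lem:span} gives an expansion \eqref{eq:expansion} with $k=3$. The classes of $\xi_{\rho_0}$, $\xi_{\rho_0}^2$ and $\xi_{\rho_0}^3$ are $T^{-\rho_0}\mathsf h^2$, $T^{1-2\rho_0}\mathsf h$ and $T^a$. Comparing coefficients, we find
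\begin{equation}\label{eq:coeff}
c_0+c_3T^a=T^{a'},\qquad\nu(c_1)\ge\rho_0>2a,\qquad\nu(c_2)\ge2\rho_0-1>2a.
\end{equation}

Fix $E$ with $2a<E<\tau$, so that Lemma~\ref{lem:torus} applies to both tori. Each torus lies in a sphere $Z_\rho$ with $\rho_0<\rho\le\rho_0+2a/3$. By Lemma~\ref{lem:ball}(1), the restriction of $\beta$ to this sphere is divisible by $T^{1-\rho}$, and $1-\rho>2a$. Together with \eqref{eq:rescale} and \eqref{eq:coeff}, this shows that the image of $u$ in $SH(L_i;0)$ is congruent modulo $T^{2a}$ to
\[
c_0+c_3T^{\ell(L_i)}x^3,
\]
where $x$ is invertible. On the other hand, this image comes from $SH(L_i;H)$. As $H$ is constant on $L_i$, the image is divisible by $T^{H(L_i)}$.

On $L_1$ we have $H=\ell=2a$, so Lemma~\ref{lem:torus} gives $\nu(c_0)\ge2a$. On $L_2$ we have $H=a$ and $\ell=10a\tau$, so $c_3T^{10a\tau}x^3$ is divisible by $T^a$. We multiply by $x^{-3}$ and apply Lemma~\ref{lem:torus} again to get $\nu(c_3)\ge a-10a\tau$. By \eqref{eq:coeff}, $a'\ge(2-10\tau)a$. Therefore $c(H)\ge(2-10\tau)a$, and it remains to take $\tau$ small.
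\end{proof}

\end{document}
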